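\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[colorlinks=true,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}

\newcommand{\G}{\Gamma}
\newcommand{\calP}{\mathcal P}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calR}{\mathcal R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\zero}{\hat 0}
\newcommand{\one}{\hat 1}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Flat extensions and amalgamations via face posets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cunningham showed that an abstract polytope has a flat extension with $k$ facets if it is
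facet-bipartite and $k$ is even, or if its facet graph is $(k-1)$-colorable and $K_k$ has a perfect
$1$-factorization. He also constructed a flat amalgamation of any facet-bipartite polytope with any
vertex-bipartite one. We obtain all three theorems from one short argument that uses only the definition
of a polytope. The faces are written down inside a product of two posets, and flatness itself supplies
the required connectivity. We also recover the necessary coloring condition and the results on automorphisms.
\end{abstract}

\section{Introduction}

Imagine that $k$ copies of an abstract $n$-polytope $\calP$ have been assembled so that each
$(n-2)$-face belongs to all of them. If the result is an $(n+1)$-polytope, then it is called a
\emph{flat extension} of $\calP$. How much do we have to check in order to know that it is one?

The basic results on flat extensions are due to Cunningham \cite{flat}, who proved the following.
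\begin{enumerate}
\item If $\calP$ has a flat extension with $k \geq 3$ facets, then its facet graph is $(k-1)$-colorable
\cite[Cor.~3.2]{flat}.
\item If $\calP$ is facet-bipartite and $k$ is even, then it has a flat extension $\calP|k$ with $k$ facets, to
which all of its automorphisms extend \cite[Thm.~3.4, Prop.~3.9]{flat}.
\item The converse of the first statement holds when $k \geq 4$ is even and $K_k$ has a perfect
$1$-factorization, and in particular when $k-1$ is an odd prime \cite[Thm.~3.14]{flat}.
\item If $\calP$ is facet-bipartite and $\calQ$ is a vertex-bipartite $m$-polytope, then some
$(n-2,n)$-flat polytope of rank $m+n-1$ has $\calP$ as each $n$-face and $\calQ$ as the co-face at each
$(n-2)$-face \cite[Prop.~4.3, Thm.~4.5]{flat}.
\end{enumerate}
Each of the three existence theorems is proved there by building an edge-colored graph, checking that it is a
maniplex, and then projecting and lifting paths to establish the Path Intersection Property. A theorem of
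Garza-Vargas and Hubard \cite{poly-mani} then says that the graph comes from a polytope. The extension
$\calP|k$ has since been described using voltage graphs \cite[Ex.~4.1]{cayley} and carried over to hypertopes
\cite[Sec.~5]{hypertopes}. For regular polytopes, there is an earlier construction of flat amalgamations by means of
groups \cite[Sec.~4F]{arp}.

Our approach is to use flatness as the reason why these objects are polytopes. In an $(n-2,n)$-flat poset, a
section either lies in an $n$-face, or lies in the co-face at an $(n-2)$-face, or is held together by a
complete bipartite graph. So we only need to recognize the $n$-faces and the co-faces, and if we build our poset
inside a product, then the two projections do this for us. A single proof then covers all three existence
theorems. It involves no maniplexes and no lifting of paths, and it does not depend on \cite{poly-mani}.

The polytopes that we obtain in these three cases are Cunningham's, and the idea of using perfect
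$1$-factorizations is his. Our arguments for the coloring condition and for automorphisms are his arguments
restated for faces. What we contribute is the common description of the face posets and the proof that they are
polytopes. Other subposets of a product were used to build polytopes by Gleason and Hubard \cite{products}.

Section~\ref{background} contains the definitions and the criterion just described. In
Section~\ref{extensions} we give the construction (see Theorem~\ref{main}) and prove the first three statements
above (see Proposition~\ref{coloring} and Corollaries~\ref{bipartite} and~\ref{colorable}). The fourth is
Corollary~\ref{amalgam} in Section~\ref{amalgamations}, where we also find the automorphism groups. We close
with some remarks in Section~\ref{conclusions}.

\section{Posets and polytopes}
\label{background}

Our definitions are the standard ones from \cite[Sec.~2A]{arp}. A poset is \emph{ranked}, of \emph{rank $n$},
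if it has a least element $\zero$ and a greatest element $\one$, and each maximal chain has $n+2$ elements. The
elements are \emph{faces} and the maximal chains are \emph{flags}. The faces of a flag have ranks
$-1, 0, \ldots, n$ in order, and a face of rank $i$ is an \emph{$i$-face}. Faces of ranks $0$, $1$ and $n-1$ are
\emph{vertices}, \emph{edges} and \emph{facets}. Comparable faces are \emph{incident}, and the poset is
\emph{$(i,j)$-flat} when all of its $i$-faces are incident to all of its $j$-faces.

For $F \leq G$, the \emph{section} $G/F = \{H : F \leq H \leq G\}$ is a ranked poset of rank
$\rank G - \rank F - 1$. Its \emph{proper} faces are those other than $F$ and $G$, and it is \emph{connected} if
the incidence graph of its proper faces is connected. We identify a face $F$ with $F/\zero$, and we call $\one/F$ the
\emph{co-face} at $F$. An \emph{$n$-polytope} is a ranked poset of rank $n$ in which each section of rank $1$ has
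exactly two proper faces and each section of rank at least $2$ is connected. For instance, the $2$-polytopes are the $k$-gons
with $2 \leq k \leq \infty$.

Throughout, $\calP$ is an $n$-polytope with $n \geq 1$. Two of its facets are \emph{adjacent} if they share an $(n-2)$-face;
this defines the \emph{facet graph}. We call a polytope \emph{facet-bipartite} if its facet graph is bipartite, and
\emph{vertex-bipartite} if the graph of its vertices and edges is bipartite.

Given a flag $\Lambda$ of $\calP$ and $0 \leq j < n$, exactly one flag $\Lambda^j$ differs from $\Lambda$ in just the
$j$-face. Joining the two by an edge labeled $j$ gives the \emph{flag graph}, which is connected
\cite[Sec.~2A]{arp}. Hence the two graphs of the previous paragraph are connected, and an element of the
automorphism group $\G(\calP)$ is determined by the image of one flag. We need flag graphs only to discuss
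automorphisms and to compare our polytopes with those of \cite{flat}.

It is a familiar fact that a connected ranked poset of rank at least $2$ is a polytope if its facets and its co-faces at
vertices are polytopes. Here is a variant for flat posets, in which connectivity comes for free.

\begin{proposition}
\label{criterion}
Let $\calR$ be an $(i,j)$-flat ranked poset, where $-1 \leq i < j \leq \rank \calR$. If the $j$-faces of $\calR$
and the co-faces at its $i$-faces are polytopes, then $\calR$ is a polytope.
\end{proposition}

\begin{proof}
A section $G/F$ with $\rank G \leq j$ or $\rank F \geq i$ is a section of one of the given polytopes. Any other section
has $\rank F < i < j < \rank G$, so its rank is at least $2$ and we need only see that it is connected. Its
$i$-faces and $j$-faces are proper, and by flatness they form a complete bipartite graph. Every other proper
face lies in a flag of the section, and so is incident to one of these $i$-faces.
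\end{proof}

\section{Flat extensions}
\label{extensions}

A \emph{flat extension} of $\calP$ is an $(n-2,n)$-flat $(n+1)$-polytope $\calR$ whose facets are all
isomorphic to $\calP$. If there are $k$ facets, then the co-face at each $(n-2)$-face is a $k$-gon having those
facets as its edges. This already gives the necessary condition.

\begin{proposition}
\label{coloring}
If $\calP$ has a flat extension $\calR$ with $k \geq 3$ facets, then the facet graph of $\calP$ is $(k-1)$-colorable.
\end{proposition}

\begin{proof}
Identify $\calP$ with one facet of $\calR$, and color each facet of $\calP$ by the other facet of $\calR$ that
contains it. If two facets of $\calP$ share an $(n-2)$-face $E$, then they are the two ends of the edge $\calP$ in
the $k$-gon $\one/E$. Their colors are the two neighboring edges, which are distinct because $k \geq 3$.
\end{proof}

Now let us go in the other direction. Fix a proper coloring of the facet graph of $\calP$, possibly with some
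colors unused. We record the gluing instructions in a second poset, whose edges stand for the copies of $\calP$.
A vertex of color $c$ tells us to glue the copies that meet there along their facets of color $c$.

\begin{definition}
\label{pattern}
A \emph{pattern} for $\calP$ is a ranked poset $\calQ$ of rank $m \geq 1$, with its vertices colored from the same
set of colors, such that:
\begin{enumerate}
\item[(a)] each edge has exactly one vertex of each color, and
\item[(b)] if $a$ and $b$ are the colors of two adjacent facets of $\calP$, then deleting the vertices of all other
colors (and no other faces) leaves an $m$-polytope $\calQ_{ab}$.
\end{enumerate}
We define $\calP|\calQ$ to be the subposet of $\calP \times \calQ$, ordered coordinatewise, with the following elements:
\[
\begin{array}{ll}
(F, \zero), & \text{where } \rank F \leq n-2; \\
(F, v), & \text{where $F$ is a facet and $v$ is a vertex of the same color;} \\
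(\one, G), & \text{where } \rank G \geq 1.
\end{array}
\]
\end{definition}

\begin{theorem}
\label{main}
If $\calQ$ is a pattern of rank $m$ for $\calP$, then $\calP|\calQ$ is an $(n-2,n)$-flat polytope of rank $m+n-1$.
It has one $n$-face for each edge of $\calQ$, and the first projection maps each $n$-face isomorphically onto $\calP$.
The second projection maps the co-face at each $(n-2)$-face isomorphically onto one of the polytopes $\calQ_{ab}$.
\end{theorem}

\begin{proof}
First we find the flags. Give each flag of $\calP$ the color of its facet, and each flag of $\calQ$ the color of its vertex. Two flags
$\Lambda = (F_{-1}, \ldots, F_n)$ and $\Delta = (G_{-1}, \ldots, G_m)$ of the same color yield a chain
\begin{equation}
\label{flags}
(F_{-1}, \zero) < \cdots < (F_{n-2}, \zero) < (F_{n-1}, G_0) < (\one, G_1) < \cdots < (\one, G_m).
\end{equation}
Every chain of $\calP|\calQ$ lies in one of these. Indeed, extend its first coordinates to a flag $\Lambda$ and
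its second coordinates to a flag $\Delta$. If the chain has an element of the form $(F,v)$, then the colors agree;
if not, we are free to replace $G_0$ with the vertex of $G_1$ that has the color of $\Lambda$. So the chains \eqref{flags}
are the flags, and $\calP|\calQ$ is ranked, of rank $m+n-1$. Its $(n-2)$-faces are the pairs $(E, \zero)$ with
$\rank E = n-2$, and its $n$-faces are the pairs $(\one, e)$ with $e$ an edge. Since $(E, \zero) < (\one, e)$, it is
$(n-2,n)$-flat.

The section below $(\one, e)$ has exactly one element $(F, g(F))$ for each face $F$ of $\calP$. Here $g(F)$ is
$\zero$, or the vertex of $e$ colored like $F$, or $e$, according as the rank of $F$ is less than, equal to, or
greater than $n-1$. Since $g$ preserves order, the first projection is an isomorphism onto $\calP$.

Likewise, let $a$ and $b$ be the colors of the two facets containing $E$; they are distinct. The section above $(E, \zero)$ has
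exactly one element $(f(G), G)$ for each face $G$ of $\calQ_{ab}$. Here $f(G)$ is $E$, or the facet above $E$
colored like $G$, or $\one$, according as the rank of $G$ is less than, equal to, or greater than $0$. Since $f$
preserves order, the second projection is an isomorphism onto $\calQ_{ab}$. By Proposition~\ref{criterion},
$\calP|\calQ$ is a polytope.
\end{proof}

In particular, a pattern of rank $2$ with $k$ edges gives a flat extension with $k$ facets. In this case the flag
\eqref{flags} is determined by $\Lambda$ and the edge $i = G_1$, so we may call it $\Lambda_i$. The flag graph is then given by
\begin{equation}
\label{layers}
(\Lambda_i)^j = (\Lambda^j)_i \quad \text{for } j < n, \qquad (\Lambda_i)^n = \Lambda_{i'},
\end{equation}
where $i'$ is the other edge at the vertex of $i$ that is colored like $\Lambda$. All that remains is to choose patterns.

\subsection{Extensions from even polygons}

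Suppose that $\calP$ is facet-bipartite, with red and blue facets. Let $k$ be a positive even integer or $\infty$, and
let $\calQ$ be a $k$-gon whose vertices are alternately red and blue. This is a pattern, since there is nothing to delete
in condition (b). We write $\calP|k$ for $\calP|\calQ$. By \eqref{layers}, its flag graph is the graph of the same name
in \cite[Sec.~3.1]{flat}.

\begin{corollary}
\label{bipartite}
The poset $\calP|k$ is a flat extension of $\calP$ with $k$ facets, and each automorphism of a facet extends to an
automorphism of $\calP|k$.
\end{corollary}

\begin{proof}
The first claim is Theorem~\ref{main}. Identify a facet $(\one, e)$ with $\calP$, and let $\varphi \in \G(\calP)$.
Since the facet graph is connected, $\varphi$ either keeps the two colors or swaps them. Accordingly, let $\psi$ be the
identity of $\calQ$ or the reflection that swaps the ends of $e$. Then $(\varphi, \psi)$, acting coordinatewise,
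preserves $\calP|\calQ$ and acts on the facet as $\varphi$.
\end{proof}

\subsection{Extensions from perfect matchings}
\label{matchings}

Next, let $k \geq 4$ be even and allow any number of colors. Suppose that we have a perfect matching $M_c$ of $K_k$ for
each color $c$, and that the union of any two of them is a Hamiltonian cycle. The matchings are then disjoint. When
there are $k-1$ of them, they use up the edges of $K_k$, and they are said to form a \emph{perfect $1$-factorization}.

To get a pattern of rank $2$, we turn this graph upside down. The edges of $\calQ$ are the nodes $1, \ldots, k$, the
vertices of color $c$ are the pairs $\{i,j\} \in M_c$, and $\{i,j\}$ lies below $i$ and $j$. Condition (a) holds because each $M_c$
is a perfect matching, and $\calQ_{ab}$ is a $k$-gon because $M_a \cup M_b$ is a $k$-cycle. By \eqref{layers}, the flag
graph of $\calP|\calQ$ is the graph built in \cite[Sec.~3.2]{flat}.

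\begin{corollary}
\label{colorable}
Let $k \geq 4$ be even, and suppose that the facet graph of $\calP$ is $(k-1)$-colorable. If $K_k$ has a perfect
$1$-factorization, then $\calP$ has a flat extension with $k$ facets. In particular, it has one if $k-1$ is prime.
\end{corollary}

\begin{proof}
The first claim is Theorem~\ref{main}. For the second, we recall the classical factorization (see \cite{kotzig}).
Let $p = k-1$ and take the nodes to be $\Z_p \cup \{\infty\}$. For $c \in \Z_p$, let $M_c$ match $c$ with $\infty$ and
each other $x$ with $2c-x$. If $a \neq b$, then each $x \in \Z_p$ lies in the same component of $M_a \cup M_b$ as
$2a-x$, and hence as $2b-(2a-x) = x + 2(b-a)$. Since $2(b-a)$ generates $\Z_p$, the union is connected, and so it is a
Hamiltonian cycle.
\end{proof}

\begin{example}
If $\calP$ is a triangle and $k = 4$, then $\calP|\calQ$ has $3$ vertices, $6$ edges and $4$ triangles. It is the
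hemi-octahedron.
\end{example}

The next two examples are not needed for the proofs. They show that the hypotheses on $k$ in
Corollary~\ref{colorable} cannot be dropped.

\begin{example}
\label{octahedron}
The condition that $k-1$ be prime in the abstract of \cite{flat} must be read with $k$ even, as it is in the body of that paper.
Indeed, the octahedron is facet-bipartite, but it has no flat extension with $3$ facets. In a flat extension, all of the
facets have the same vertices and edges. Fix a $3$-cycle of this common graph. Each facet has exactly one $2$-face
bounded by that cycle, and each such $2$-face lies in exactly two facets. So the facets come in pairs.
\end{example}

\begin{example}
\label{simplex}
Let $k \geq 4$ and let $\calP$ be the simplex of rank $n = k-2$, whose facet graph is $K_{k-1}$. Suppose that it has a
flat extension with $k$ facets. These facets all have the same $k-1$ vertices. For each vertex $c$, every facet has
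exactly one $(n-1)$-face that omits $c$, and so these faces define a perfect matching $M_c$ of the facets. Given
$a \neq b$, take an $(n-2)$-face that omits only $a$ and $b$. Its co-face is a $k$-gon, and each $(n-1)$-face in it omits
$a$ or $b$. Thus $M_a \cup M_b$ is a Hamiltonian cycle, and $K_k$ has a perfect $1$-factorization.
\end{example}

\section{Flat amalgamations}
\label{amalgamations}

Let us return to two colors and allow the pattern to have any rank. In this section $\calP$ is facet-bipartite and
$\calQ$ is a vertex-bipartite $m$-polytope, with the facets of $\calP$ and the vertices of $\calQ$ properly colored red
and blue. Then $\calQ$ is a pattern with $\calQ_{ab} = \calQ$, and Theorem~\ref{main} reads as follows.

\begin{corollary}
\label{amalgam}
The poset $\calP|\calQ$ is an $(n-2,n)$-flat polytope of rank $m+n-1$. Each $n$-face is isomorphic to $\calP$, and the
co-face at each $(n-2)$-face is isomorphic to $\calQ$.
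\end{corollary}

By \eqref{flags}, the flags are the pairs $(\Lambda, \Delta)$ of flags of the same color, and $(\Lambda, \Delta)^j$ is
\[
(\Lambda^j, \Delta) \text{ if } j < n-1, \qquad
(\Lambda^{n-1}, \Delta^0) \text{ if } j = n-1, \qquad
(\Lambda, \Delta^{j-n+1}) \text{ if } j > n-1.
\]
The flat amalgamation in \cite[Def.~4.2]{flat} is the graph generated by these rules from a pair of base flags. If we name the colors
so that both base flags are red, then that graph is our flag graph, because the latter is connected.

We can also recover the automorphism group, found in \cite[Thm.~4.8]{flat}. Call an automorphism of $\calP$ or $\calQ$
\emph{even} if it keeps the two colors and \emph{odd} if it swaps them.

\begin{theorem}
\label{automorphisms}
The group $\G(\calP|\calQ)$ consists of the pairs $(\varphi, \psi) \in \G(\calP) \times \G(\calQ)$ in which $\varphi$ and
$\psi$ have the same parity, acting coordinatewise.
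\end{theorem}

\begin{proof}
Each such pair preserves $\calP|\calQ$. Different pairs act differently, since every flag of $\calP$ or $\calQ$ occurs in some
flag $(\Lambda, \Delta)$. Conversely, suppose that $\gamma \in \G(\calP|\calQ)$ takes $(\Lambda, \Delta)$ to
$(\Lambda', \Delta')$. It restricts to an isomorphism between the $n$-faces of these flags, which the first projection
turns into some $\varphi \in \G(\calP)$ with $\Lambda \varphi = \Lambda'$. In the same way, the co-faces at their
$(n-2)$-faces give some $\psi \in \G(\calQ)$ with $\Delta \psi = \Delta'$. The colors agree in both flags, so $\varphi$ and $\psi$
have the same parity. Then $(\varphi, \psi)$ is an automorphism that agrees with $\gamma$ on a flag, and so it equals $\gamma$.
\end{proof}

\begin{example}
Let $\calQ$ be a $k$-gon with $k$ even. Its even automorphisms form a group $D$ that acts simply transitively on the edges.
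The projection $\G(\calP|k) \to \G(\calP)$ has kernel $D$, and it is split by the map $\varphi \mapsto (\varphi, \psi)$ from the
proof of Corollary~\ref{bipartite}. Hence $\G(\calP|k) \cong \G(\calP) \ltimes D$. Moreover, $\Lambda_i$ and $\Lambda'_j$ lie in
the same orbit exactly when $\Lambda$ and $\Lambda'$ do, so $\calP|k$ is flag-transitive exactly when $\calP$ is
(compare \cite[Prop.~3.9]{flat}).
\end{example}

\section{Conclusions}
\label{conclusions}

The three constructions of \cite{flat} are one construction applied to three patterns: an even polygon, a
family of matchings, and a vertex-bipartite polytope. Corollary~\ref{colorable} and Example~\ref{simplex} together show
that, for a given $k \geq 4$, the converse of Proposition~\ref{coloring} holds for all polytopes if and only if $K_k$ has
a perfect $1$-factorization. So proving that converse for all even $k \geq 4$ is the same as proving Kotzig's conjecture
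\cite{kotzig} that these factorizations always exist.

A finite pattern of rank $2$ has an even number of edges, so our construction does not address Cunningham's question about flat
extensions with three facets \cite[Problem~1]{flat}. Example~\ref{octahedron} suggests a related question.

\begin{problem}
Which polytopes have no flat extension with an odd number of facets?
\end{problem}

\end{document}
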